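\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[font=footnotesize]{caption}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\PST}{\textup{PST}}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP/poly}}
\newcommand{\WK}{\textup{WK[1]}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\tikzset{vtx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4pt},
         term/.style={rectangle,draw,fill=black,inner sep=0pt,minimum size=5pt}}

\title{Kernel Lower Bounds for Steiner Tree\\ in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
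Let $G$ be an unweighted planar graph, let $T$ be a set of $k$ vertices of $G$, called terminals, and let $B$ be an integer. We want to know whether some tree with at most $B$ edges contains every terminal. This problem is NP-complete, but it is fixed-parameter tractable in $k$, and Pilipczuk, Pilipczuk, Sankowski, and van Leeuwen~\cite{PPSL} found a kernel of size polynomial in $B$. For the parameter $k$, Marx, Pilipczuk, and Pilipczuk~\cite{MPP} excluded, under the Exponential Time Hypothesis, those polynomial kernels that do not increase the number of terminals.

Here we exclude all kernels of size polynomial in $k$. In fact we show, for all constants $c$ and $\delta>0$, that instances cannot be compressed in polynomial time to $O(k^cB^{2-\delta})$ bits, unless $\collapse$. So there is also no linear, or even $O(B^{2-\delta})$-vertex, kernel for the parameter $B$. We further prove that the problem is \WK-complete for the parameter $k$, even on induced subgraphs of the square grid with maximum degree $3$ and pathwidth $O(k)$.
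\end{abstract}

\section{Introduction}

In \emph{network design}, we look for the cheapest part of a graph that provides some required connections. The basic problem of the area is \textsc{Steiner Tree}. Its input consists of a graph $G$, a set $T\subseteq V(G)$ of \emph{terminals}, and a \emph{budget} $B$. The task is to decide whether $G$ contains a tree that includes all of $T$ and has at most $B$ edges. Throughout, we let $k:=|T|$ and $n:=|V(G)|$.

This paper is about \textsc{Planar Steiner Tree} (\PST\ for short), the case when $G$ is planar. This case is still NP-complete~\cite{GJ}. However, planarity helps in several ways. The problem has a polynomial-time approximation scheme~\cite{BKM}, and it can be solved exactly in polynomial time when all terminals lie on one face~\cite{EMV}. We study how much planarity helps with preprocessing.

\paragraph*{Parameterized Algorithms and Kernels.}
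A \emph{compression} is a polynomial-time algorithm that maps each instance of a problem to an instance, with the same answer, of some fixed (and arbitrary) problem. Its \emph{size} is the number of bits in its output. If the two problems are the same, then the compression is a \emph{kernel}. A kernel is \emph{polynomial} if its size is bounded by a polynomial in a chosen parameter of the input.

\textsc{Steiner Tree} has two standard parameters, $k$ and $B$. The first is the smaller, since every \textsf{yes}-instance has $k\le B+1$. Dreyfus and Wagner~\cite{DW} solved the problem in time $3^kn^{O(1)}$. On general graphs, neither parameter allows a polynomial kernel, unless $\collapse$~\cite{DLS}. For planar graphs, in contrast, Pilipczuk, Pilipczuk, Sankowski, and van Leeuwen~\cite{PPSL} gave a kernel with $O(B^{142})$ edges. Such\'y~\cite{Suchy} extended this to a kernel that is polynomial in the number of non-terminal vertices of the tree.

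These results leave open whether \PST\ has a kernel polynomial in $k$. Marx, Pilipczuk, and Pilipczuk~\cite{MPP} gave a partial answer. They proved that \PST\ can be solved in time $n^{O(\sqrt k)}$ but, under the Exponential Time Hypothesis, not in time $2^{o(k)}n^{O(1)}$. Running the algorithm on the output of a kernel shows that there is no polynomial kernel \emph{that does not increase the number of terminals}; see~\cite[Section~1.3]{PPSL}. This has been taken as evidence against polynomial kernels in general~\cite{WZ}. But the argument gives no contradiction if the output of the kernel has, say, $k^2$ terminals, and it says nothing about compressions. Our Main General Theorem removes these restrictions. It even allows the size to depend almost quadratically on the budget.

\begin{theorem}\label{thm:main}
Fix $c\ge0$ and $\delta\in(0,2]$. Unless $\collapse$, \PST\ has no compression of size $O(k^cB^{2-\delta})$.
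\end{theorem}

A planar instance with $n$ vertices can be written with $O(n\log n)$ bits. So the cases $\delta=2$ and $c=0$ give the two parts of our next result. To our knowledge, part (b) is the first superlinear lower bound on kernels for \PST\ in terms of $B$.

\begin{corollary}\label{cor:main}
Unless $\collapse$, both of the following hold.
\begin{enumerate}[(a)]
\item \PST\ has no polynomial kernel when parameterized by the number of terminals.
\item \PST\ has no kernel with $O(B^{2-\delta})$ vertices, for any $\delta>0$.
\end{enumerate}
\end{corollary}

Part (a) settles the matter for every minor-closed class. If such a class omits some planar graph, then it has bounded treewidth~\cite{RS}, so \textsc{Steiner Tree} is solvable on it in polynomial time~\cite{book}. Otherwise, part (a) applies.

For the parameter $k$, we can locate the problem exactly. Hermelin et al.~\cite{HKSWW} introduced the class \WK, which we recall in Section~\ref{sec:outline}. A \WK-hard problem has no polynomial kernel unless $\collapse$. They conjectured that it does not even have a polynomial \emph{Turing kernel}, that is, a polynomial-time algorithm that may query an oracle on instances of size polynomial in the parameter.

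\begin{theorem}\label{thm:grid}
\PST\ is \WK-complete when parameterized by $k$. It remains \WK-hard on induced subgraphs of the square grid with maximum degree at most $3$ and pathwidth $O(k)$.
\end{theorem}

In particular, adding the treewidth to the parameter does not help. This distinguishes \PST\ from \textsc{Planar Disjoint Paths}. W{\l}odarczyk and Zehavi~\cite{WZ} showed that the latter is \WK-hard for the number of terminals, but has a polynomial kernel for the number of terminals plus the treewidth. Since induced subgraphs of the grid are unit disk graphs, our hardness result holds for that class too.

Both theorems come from one reduction. As in~\cite{MPP}, and in the later work of Kisfaludi-Bak, Nederlof, and van Leeuwen~\cite{KNL}, we represent a value in $[N]:=\{1,\ldots,N\}$ by the row in which the tree crosses a weighted grid. The ``verification gadget'' of~\cite{MPP} uses a perpendicular path to test this value against a subset of $[N]$, with weights polynomial in $N$. In our gadget, the position of the perpendicular path represents a second value, and the pair is tested against an arbitrary subset of $[N]\times[N]$. Thus the gadget stores $N^2$ bits, although the tree uses only $O(N)$ of its edges. This is the source of the exponent $2$ in Theorem~\ref{thm:main}.

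We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:grid} in Section~\ref{sec:grid}. We do not prove an upper bound that matches the exponent $2$. Our hard instances need trees with far more than $k$ edges, and this remains true if we allow edge weights. So our construction does not decide the following.

\begin{question}
Does edge-weighted \PST\ have a polynomial kernel, when the parameter is the number of edges allowed in the tree?
\end{question}

\paragraph*{Related work: Lower Bounds and Sparsifiers in Planar Graphs.}
Many planar problems have linear kernels, and lower bounds for them concern the multiplicative constant~\cite{CFKX}. Superpolynomial lower bounds that need a specifically planar argument are less common; see~\cite{FHNN,WZ} for examples. Corollary~\ref{cor:main}(a) is only about exact preprocessing. If we accept a loss of a fixed factor $1+\eps$, then \textsc{Steiner Tree} has a kernel polynomial in $k$ on all graphs~\cite{LPRS}.

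A related task is to replace a graph by a small one that preserves some quantity for all subsets of the terminals. For minimum cuts in planar graphs, the replacement may need exponential size~\cite{KPZ}. When all terminals lie on one face, size $O(k^2)$ suffices, both for cuts and for distances~\cite{GHP}. For Steiner trees, size polynomial in the \emph{length} of the face suffices~\cite{PPSL}. In Section~\ref{sec:face} we show, with no complexity assumption, that this length cannot be replaced by the number of terminals.

\section{Main General Theorem}\label{sec:main}

\subsection{Proof Overview and Key Ideas}

We reduce from binary constraint satisfaction. A \emph{CSP} consists of $\kappa\ge2$ variables, a nonempty domain for each variable, and a set of constraints. Each constraint is an explicit list of the allowed pairs of values for two distinct variables. By intersecting lists, we assume that each pair of variables in the input has at most one constraint. We write $N$ for the maximum of $4$ and the largest domain size. Most of this section is spent on the next lemma.

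\begin{lemma}\label{lem:key}
Given a CSP, we can build in polynomial time an instance $(G,T,B)$ of \PST\ that is a \textsf{yes}-instance if and only if the CSP is satisfiable, and that has
\[
k=O(\kappa^4\log^2N)\qquad\text{and}\qquad B=O(Nk^3).
\]
\end{lemma}

The point is that $k$ depends only polylogarithmically on $N$, and $B$ only almost linearly, while a single constraint can hold $N^2$ bits.

Here is the idea. Each variable gets a ``track'' with one lane for each value, and the tree must run along the track from end to end. When one track branches off from the side of another, a gadget at the junction enforces any relation we like between the two lanes in use. If the constraints form a tree, then we need nothing more. But we cannot close a cycle of constraints this way, because a Steiner tree would save edges by omitting part of the cycle. So we handle every other constraint one bit at a time. For each bit we create two branches with two lanes each, and two extra terminals force these branches to agree. Single bits can also cross each other cheaply, which gives planarity without enlarging the domains.

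To deduce the theorem, we use the following special case of the Complementary Witness Lemma of Dell and van Melkebeek, which builds on work of Fortnow and Santhanam~\cite{FS}.

\begin{lemma}[\cite{DvM}]\label{lem:DvM}
Let $L$ and $L'$ be languages, and let $f$ be a polynomial with positive integer values. Suppose that a polynomial-time algorithm maps each list of $f(s)$ strings, each of length at most $s$, to a string of length $O(f(s))$ that is in $L'$ if and only if some string of the list is in $L$. Then $L\in\mathrm{coNP/poly}$.
\end{lemma}

Following Dell and Marx~\cite{DM}, we arrange the listed instances in a square array.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:key}]
Suppose that the compression exists. Fix an integer $C\ge(5c+30)/\delta$. We apply Lemma~\ref{lem:DvM} with $f(s):=s^{2C}$, where $L$ is the set of adjacency matrices of $3$-colorable graphs. We assume $s\ge4$ and let $M:=s^C$. After replacing each malformed string by $K_4$ and adding isolated vertices, we have graphs $G_{ij}$, for $i,j\in[M]$, all with vertex set $[s]$.

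For each $u\in[s]$, create variables $x_u$ and $y_u$ with domain $[M]\times[3]$. We impose these constraints.
\begin{enumerate}[(1)]
\item Every two variables $x_u,x_v$ have the same first coordinate, and so do every two variables $y_u,y_v$.
\item For each $u$, the variables $x_u$ and $y_u$ have the same second coordinate.
\item If $uv\in E(G_{ij})$ and $\gamma\in[3]$, then we do not have both $x_u=(i,\gamma)$ and $y_v=(j,\gamma)$.
\end{enumerate}
An assignment obeying (1) and (2) is a choice of a pair $(i,j)$ together with a map $[s]\to[3]$. It obeys (3) exactly when this map properly colors $G_{ij}$. So the CSP is satisfiable if and only if some $G_{ij}$ is $3$-colorable.

Here $\kappa=2s$ and $N=3M$. Thus Lemma~\ref{lem:key} gives an equivalent instance of \PST\ with $k=O(s^5)$ and $B=O(Ms^{15})$. The compression turns this into a string of length
\[
O\bigl(s^{5c+30}M^{2-\delta}\bigr)=O(M^2)=O(f(s)).
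\]
By Lemma~\ref{lem:DvM}, the NP-complete language $L$ is in $\mathrm{coNP/poly}$. Hence $\collapse$.
\end{proof}

\subsection{Dealing with Crossings and Cycles}\label{sec:tree}

We first put the CSP in the shape described above. A \emph{tree system} consists of the following.
\begin{itemize}
\item A rooted tree with $\nu\ge2$ nodes, in which the children of each node are linearly ordered. Each node $x$ is a variable, with domain $[n_x]$. Depth-first search orders the leaves (the nodes with no children) linearly.
\item A relation $R_y\subseteq[n_x]\times[n_y]$ for each node $y$ with parent $x$.
\item A set $\mathcal L$ of disjoint pairs of leaves, called \emph{links}. Each leaf in a link has domain $[2]$. No two links \emph{interleave}; that is, no links $uv$ and $u'v'$ have $u<u'<v<v'$.
\end{itemize}
An assignment $\sigma$ is \emph{consistent} if $(\sigma(x),\sigma(y))\in R_y$ whenever $x$ is the parent of $y$. It is a \emph{solution} if, in addition, $\sigma(u)=\sigma(v)$ for each link $uv$.

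A variable is \emph{small} if it has at most $4$ values, and otherwise it is \emph{large}. A CSP or a tree system is \emph{narrow} if no constraint or relation joins two large variables. We will need this notion only in Section~\ref{sec:grid}.

\begin{lemma}\label{lem:tree}
Given a CSP, we can build in polynomial time a tree system that has a solution if and only if the CSP is satisfiable. It has $O(\kappa^4\log^2N)$ nodes, each with at most $N$ values. If the CSP is narrow, then so is the tree system.
\end{lemma}

\begin{proof}
A \emph{bit equation} is a constraint $g(x)=h(y)$, where $g$ and $h$ map the domains of $x$ and $y$ to $\{0,1\}$. We view variables as vertices and constraints as edges of a multigraph. We modify the CSP in three steps, each of which preserves satisfiability and unsatisfiability.

\emph{Step 1.} Let $\ell:=\lceil\log_2N\rceil$, and give the values in each domain distinct codes in $\{0,1\}^\ell$. For each constraint, say between $x$ and $y$, create a new variable $y'$ with the same domain as $y$. Move the constraint from the pair $x,y$ to the pair $x,y'$, and add $\ell$ bit equations stating that $y$ and $y'$ have the same code. The moved constraints form disjoint stars centered at original variables; we call them \emph{star edges}. Also add the trivial bit equation $0=0$ along a path through the original variables. Now the multigraph is connected, and it has at most $\kappa^2\ell$ bit equations.

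\emph{Step 2.} Draw the variables as disjoint segments of a horizontal line, with the leaves of each star directly after its center. Draw the star edges below the line, without crossings. Draw each bit equation above the line, as a vertical, a horizontal, and another vertical segment. Using distinct heights and distinct endpoints, we ensure that two such curves cross at most twice and that no three share a point. So there are $O(\kappa^4\ell^2)$ crossings.

At each crossing, place a new variable with domain $\{0,1\}^2$, having one coordinate for each of the two curves through it. The curve of an equation $g(x)=h(y)$ is now cut into pieces. Let $\xi_1,\ldots,\xi_m$ be the coordinates belonging to this curve, in order from $x$ to $y$. We replace the equation by the chain $g(x)=\xi_1=\cdots=\xi_m=h(y)$, which has one bit equation for each piece. After shrinking each variable to a point, we have a connected plane multigraph.

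\emph{Step 3.} Replace each bit equation $g(x)=h(y)$ by a path $x,u,v,y$, where $u$ and $v$ are new variables with domain $\{0,1\}$. Its three constraints are $g(x)=u$, $u=v$, and $v=h(y)$. We call $uv$ a \emph{middle edge}.

The edges that are not middle edges form a forest, since they arise from the star edges by attaching pendant vertices. Extend this forest to a spanning tree, and root it at an original variable. Each edge outside the tree is a middle edge. Its two ends have degree $2$ in the graph, so they are leaves of the tree. These edges are the links.

Order the children of each node clockwise, starting after the edge to the parent (and starting anywhere at the root). A walk around the tree then meets the leaves in depth-first order. On the sphere, the complement of a thin neighborhood of the tree is a disk, and the links are disjoint curves across this disk. So no two links interleave. Finally, rename each domain as $[n_x]$, writing $1,2$ for $0,1$.

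The bounds on the numbers of nodes and values are clear, since $N\ge4$. Every edge other than a star edge has an end with two values. If the CSP is narrow, then every star edge has a small end as well.
\end{proof}

\subsection{Storing a Relation in a Grid}\label{sec:gadget}

It is convenient to give edges positive integer weights, and to write $w(F)$ for the total weight of a subgraph $F$. We remove the weights at the end of Section~\ref{sec:assemble}.

\begin{construction}\label{con:gadget}
Given $R\subseteq[p]\times[q]$, let $\eps(a,b):=0$ if $(a,b)\in R$ and $\eps(a,b):=1$ otherwise. Let $\varphi(a,b):=4a+\eps(a,b)$. We build the \emph{gadget} $\Gamma(R)$ as follows; see Figure~\ref{fig:gadget}.
\begin{enumerate}[(1)]
\item Take a grid with vertex set $[p]\times[q]$, where $(a,b)$ lies in row $a$ from the top and column $b$ from the left.
\item Give each horizontal edge weight $2$. Give the vertical edge from $(a,b)$ to $(a+1,b)$ weight $\varphi(a+1,b)-\varphi(a,b)$, which is $3$, $4$, or $5$.
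\item For each $a\in[p]$, join a new vertex $\lambda_a$ to $(a,1)$ and a new vertex $\rho_a$ to $(a,q)$. Both edges have weight $2(p+1-a)$.
\item For each $b\in[q]$, join a new vertex $\tau_b$ to $(1,b)$ by an edge of weight $\varphi(1,b)$.
\end{enumerate}
We call $\lambda_a$, $\rho_a$, and $\tau_b$ the left, right, and top \emph{ports}. The \emph{base weight} of the gadget is $\beta:=4p+2q+2$.
\end{construction}

\begin{figure}[ht]
\centering
\begin{minipage}[t]{.42\textwidth}
\centering
\begin{tikzpicture}[scale=.68,font=\footnotesize]
\draw[line width=4pt,blue!35] (0,-3)--(6,-3) (4,0)--(4,-3);
\foreach \a in {1,...,4} \draw (0,-\a)--(6,-\a);
\foreach \b in {1,...,5} \draw (\b,0)--(\b,-4);
\foreach \a in {1,...,4} \foreach \b in {0,...,6} \node[vtx] at (\b,-\a) {};
\foreach \b in {1,...,5} \node[vtx] at (\b,0) {};
\node at (-.55,-3) {$\lambda_a$};
\node at (6.55,-3) {$\rho_a$};
\node at (4,.5) {$\tau_b$};
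\end{tikzpicture}
\caption{The gadget $\Gamma(R)$. The shaded tree has weight $\beta+\eps(a,b)$.}
\label{fig:gadget}
\end{minipage}\hfill
\begin{minipage}[t]{.53\textwidth}
\centering
\begin{tikzpicture}[scale=.92,font=\footnotesize]
\foreach \y in {.4,0,-.4} \draw (0,0)--(1,\y) (2.4,\y)--(4,\y) (5.4,\y)--(6.4,\y)--(7.3,0);
\draw[fill=gray!15] (1,-.6) rectangle (2.4,.6) (4,-.6) rectangle (5.4,.6);
\draw (1.3,.6)--(1.3,1.4)--(1.7,2)--(2.1,1.4)--(2.1,.6);
\draw (4.3,.6)--(4.3,1.4)--(4.7,2)--(5.1,1.4)--(5.1,.6);
\draw[dashed] (2.1,1.4)--(3.2,1.7)--(4.3,1.4);
\draw[dashed] (1.3,1.4) to[out=120,in=180] (3.2,3) to[out=0,in=60] (5.1,1.4);
\foreach \x in {1.3,2.1,4.3,5.1} \node[vtx] at (\x,1.4) {};
\foreach \y in {.4,0,-.4} \node[vtx] at (6.4,\y) {};
\foreach \x/\y in {0/0,7.3/0,1.7/2,4.7/2,3.2/1.7,3.2/3} \node[term] at (\x,\y) {};
\node at (1.7,0) {$\Gamma_u$}; \node at (4.7,0) {$\Gamma_v$};
\node at (0,-.35) {$t_0$}; \node at (7.3,-.35) {$t_x$};
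\node at (2.05,2.1) {$t_u$}; \node at (4.35,2.1) {$t_v$};
\node at (6.4,.8) {$E_x$};
\node at (.7,1.25) {$e_u(1)$}; \node at (5.7,1.25) {$e_v(2)$};
\end{tikzpicture}
\caption{The graph $H$ for a root $x$ with three values and two linked children $u$ and $v$. Squares are terminals. Solid edges belong to $H_0$.}
\label{fig:H}
\end{minipage}
\end{figure}

\begin{lemma}\label{lem:gadget}
The gadget $\Gamma(R)$ has the following two properties.
\begin{enumerate}[(a)]
\item If $(a,b)\in R$, then some tree of weight $\beta$ contains $\lambda_a$, $\rho_a$, and $\tau_b$.
\item If a connected subgraph $F$ contains $\lambda_a$, $\rho_{a'}$, and $\tau_b$, then $w(F)\ge\beta$. If equality holds, then $a=a'$ and $(a,b)\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the path from $\lambda_a$ to $\rho_a$ along row $a$, and the path from $\tau_b$ to $(a,b)$ down column $b$. Their weights are $4(p+1-a)+2(q-1)$ and $\varphi(a,b)=4a$. These sum to $\beta$.

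For (b), take a minimal subtree of $F$ containing the three ports. Ports have degree $1$ in the gadget. So this subtree consists of three edge-disjoint paths $P_\lambda$, $P_\rho$, and $P_\tau$, leading from $\lambda_a$, $\rho_{a'}$, and $\tau_b$ to a common grid vertex $(r,j)$. Since each vertical edge has weight at least $3$,
\begin{align*}
w(P_\lambda)&\ge2(p+1-a)+2(j-1)+3|r-a|,\\
w(P_\rho)&\ge2(p+1-a')+2(q-j)+3|r-a'|.
\end{align*}
The first edge of $P_\tau$ has weight $\varphi(1,b)$. Along a vertical edge, $\varphi$ changes by exactly the weight of the edge. Along a horizontal edge, $\varphi$ changes by at most $1$, which is $1$ less than the weight of the edge. So if $P_\tau$ has $h$ horizontal edges, then
\[
w(P_\tau)\ge\varphi(r,j)+h=4r+\eps(r,j)+h.
\]
Adding the three bounds gives
\begin{align*}
w(F)&\ge\beta+2(r-a)+3|r-a|+2(r-a')+3|r-a'|+\eps(r,j)+h\\
&\ge\beta+|r-a|+|r-a'|+\eps(r,j)+h.
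\end{align*}
Thus $w(F)\ge\beta$. If equality holds, then $a=r=a'$ and $h=0$ and $\eps(r,j)=0$. Since $h=0$, we have $j=b$. Hence $(a,b)\in R$.
\end{proof}

\subsection{Assembling the Instance}\label{sec:assemble}

Fix a tree system with $\nu$ nodes. For each node $y$ other than the root, let $\Gamma_y$ be a copy of $\Gamma(R_y)$. So the rows of $\Gamma_y$ correspond to values of the parent of $y$, and its columns correspond to values of $y$. Let $\Lambda$ be the sum of the base weights of these gadgets, and let
\[
W:=\Lambda+1,\qquad B_0:=(3\nu-1)W+\Lambda,\qquad U:=B_0+1,\qquad B:=2|\mathcal L|U+B_0.
\]

\begin{construction}\label{con:H}
We build weighted graphs $H_0$ and $H$ as follows; see Figure~\ref{fig:H}.
\begin{enumerate}[(1)]
\item Start with the gadgets $\Gamma_y$ and a vertex $t_0$. For each node $x$, add a vertex $t_x$ and an independent set $E_x:=\{e_x(1),\ldots,e_x(n_x)\}$. The gadgets, the sets $E_x$, and the singletons $\{t_0\}$ and $\{t_x\}$ are the \emph{pieces}.
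\item Let $x$ be a node with children $y_1,\ldots,y_m$, in order. For each $a\in[n_x]$, let $o_x(a)$ be the port $\tau_a$ of $\Gamma_x$; if $x$ is the root, then instead let $o_x(a):=t_0$. Add the following edges, each with weight $W$ and \emph{index} $a$:
\begin{itemize}
\item from $o_x(a)$ to the port $\lambda_a$ of $\Gamma_{y_1}$;
\item from the port $\rho_a$ of $\Gamma_{y_i}$ to the port $\lambda_a$ of $\Gamma_{y_{i+1}}$, for each $i\in[m-1]$;
\item from the port $\rho_a$ of $\Gamma_{y_m}$ to $e_x(a)$, and from $e_x(a)$ to $t_x$.
\end{itemize}
If $m=0$, then we add just the edges $o_x(a)e_x(a)$ and $e_x(a)t_x$. The $n_x$ edges that join the same two pieces form a \emph{cable} of $x$. So $x$ has $m+2$ cables, which we order as listed.
\item Call the resulting graph $H_0$. Let $T_0$ consist of $t_0$ and all the vertices $t_x$.
\item For each link $uv$, add two \emph{link terminals}. One is adjacent to $e_u(1)$ and $e_v(2)$, and the other is adjacent to $e_u(2)$ and $e_v(1)$. These four edges have weight $U$. Call the resulting graph $H$. Let $T$ consist of $T_0$ and the link terminals.
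\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:planar}
The graph $H$ is planar. Moreover, $H_0$ has a plane drawing whose outer face contains $T_0$, as well as $E_u$ for every leaf $u$ with two values.
\end{lemma}

\begin{proof}
The \emph{branch} of a node $x$ consists of its cables, the gadgets of its children, $E_x$, $t_x$, and the branches of its children. We regard the edges of its first cable as having loose ends. By induction, we draw the branch entirely to the right of these loose ends, with their indices increasing from top to bottom.

Place $\Gamma_{y_1},\ldots,\Gamma_{y_m},E_x,t_x$ from left to right, so that $e_x(a)$ is level with row $a$ of each gadget. The cables of $x$ can then be drawn without crossings. For each child $y$, rotate the drawing of its branch a quarter turn counterclockwise. This drawing now lies above its loose ends, and their indices increase from left to right. So we can attach them to the top ports of $\Gamma_y$ without crossings. By making the cables of $x$ long enough, we keep the branches of the children apart from each other and to the right of the loose ends of $x$. This completes the induction. At the root, we join the loose ends at $t_0$.

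When we walk clockwise along the outside of the branch of $x$, we pass around the branches of $y_1,\ldots,y_m$ in this order. We then visit $e_x(1)$, $t_x$, and $e_x(n_x)$, and return along the bottom. This proves the second statement. It also shows that the outer face of $H_0$ visits the leaves in depth-first order, with $e_u(1)$ before $e_u(2)$.

For a link $uv$ with $u<v$, we thus meet $e_u(1),e_u(2),e_v(1),e_v(2)$ in this order. So the neighborhoods of its two link terminals are nested pairs. Since links do not interleave, we can draw all the link terminals in the outer face without crossings.
\end{proof}

\begin{lemma}\label{lem:backbone}
Let $Z\subseteq\bigcup_xE_x$. Then $H_0$ has a connected subgraph of weight at most $B_0$ containing $T_0\cup Z$ if and only if some consistent assignment $\sigma$ has $Z\cap E_x\subseteq\{e_x(\sigma(x))\}$ for all $x$.
\end{lemma}

\begin{proof}
There are $3\nu$ pieces and $3\nu-1$ cables. If we view pieces as vertices and cables as edges, then we get a tree whose leaves are the singletons $\{t_0\}$ and $\{t_x\}$. So each cable is an edge cut of $H_0$ with a vertex of $T_0$ on each side.

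Suppose that $\sigma$ is as in the statement. From each cable of each node $x$, take the edge with index $\sigma(x)$. For each node $y$ with parent $x$, take the tree in $\Gamma_y$ that Lemma~\ref{lem:gadget}(a) provides for the pair $(\sigma(x),\sigma(y))$. The union is connected, contains $T_0\cup Z$, and has weight $(3\nu-1)W+\Lambda=B_0$.

Conversely, let $F$ be a connected subgraph as in the statement. It has at least one edge in each cable. Since $B_0<3\nu W$, it has exactly one edge in each cable. So a path in $F$ that leaves a piece can never return to it. Hence the part of $F$ inside each piece is connected.

In particular, $F$ contains exactly one vertex of each independent set $E_x$. Also, the part of $F$ inside each gadget is a connected subgraph containing a left port, a right port, and a top port, namely the ends of the three cable edges of $F$ at this gadget. By Lemma~\ref{lem:gadget}(b), this part weighs at least the base weight of the gadget. But these parts have total weight at most $B_0-(3\nu-1)W=\Lambda$. So equality holds in every gadget.

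Let $\sigma(x)$ be the index of the edge of $F$ in the first cable of $x$. By the equality case of Lemma~\ref{lem:gadget}(b), the edges of $F$ on the left and right of each gadget have the same index. So do the two edges of $F$ at $E_x$. Thus $F$ uses index $\sigma(x)$ in every cable of $x$, and its only vertex in $E_x$ is $e_x(\sigma(x))$. This gives the condition on $Z$. Finally, if $x$ is the parent of $y$, then the cable edges of $F$ meet $\Gamma_y$ at $\lambda_{\sigma(x)}$, $\rho_{\sigma(x)}$, and $\tau_{\sigma(y)}$. The equality case gives $(\sigma(x),\sigma(y))\in R_y$, so $\sigma$ is consistent.
\end{proof}

\begin{lemma}\label{lem:equiv}
The tree system has a solution if and only if $H$ has a tree of weight at most $B$ containing $T$.
\end{lemma}

\begin{proof}
For an assignment $\sigma$, let $Z_\sigma$ be the set of all vertices $e_x(\sigma(x))$. Consider a link $uv$. Its first terminal has a neighbor in $Z_\sigma$ unless $(\sigma(u),\sigma(v))=(2,1)$. Its second terminal has a neighbor in $Z_\sigma$ unless $(\sigma(u),\sigma(v))=(1,2)$. So a consistent assignment $\sigma$ is a solution exactly when every link terminal has a neighbor in $Z_\sigma$.

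Given a solution $\sigma$, apply Lemma~\ref{lem:backbone} with $Z:=Z_\sigma$, and attach each link terminal by one edge. We get a connected subgraph of weight at most $B$ that contains $T$, and we take a spanning tree of it.

Conversely, let $F$ be a tree of weight at most $B$ containing $T$. The $2|\mathcal L|$ link terminals are pairwise nonadjacent, and $F$ has an edge of weight $U$ at each of them. Since $B<(2|\mathcal L|+1)U$, each link terminal is a leaf of $F$. Let $Z$ be the set of their neighbors in $F$. Deleting the link terminals leaves a tree in $H_0$ that contains $T_0\cup Z$ and has weight at most $B_0$. By Lemma~\ref{lem:backbone}, some consistent assignment $\sigma$ has $Z\subseteq Z_\sigma$. This $\sigma$ is a solution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Apply Lemma~\ref{lem:tree} and then Construction~\ref{con:H}. Form $G$ from $H$ by replacing each edge $e$ by a path with $w(e)$ edges. A minimal tree containing $T$ uses all of the edges of such a path or none of them. So, by Lemmas~\ref{lem:planar} and~\ref{lem:equiv}, the triple $(G,T,B)$ is an instance of \PST\ equivalent to the CSP.

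We have $k=1+\nu+2|\mathcal L|$, so $\nu<k\le2\nu$. Thus $k=O(\kappa^4\log^2N)$. Each base weight is at most $6N+2$. Hence $W=O(N\nu)$, $U=O(N\nu^2)$, and $B=O(N\nu^3)=O(Nk^3)$. Finally, $H$ has $O(\nu N^2)$ edges, each of weight at most $U$. So we can build $G$ in polynomial time.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Terminals on One Face}\label{sec:face}

For a graph $G$ with terminal set $T$, its \emph{cost function} maps each $S\subseteq T$ to the least number of edges in a tree containing $S$. We now show that the cost function can hold exponentially much information, even in the one-face case, where each of its values is easy to compute.

\begin{theorem}\label{thm:face}
For each $\ell\ge1$, unweighted plane graphs with $3\ell+2$ labeled terminals, all on the outer face, have at least $2^{2^\ell}-1$ distinct cost functions. So every encoding of these functions uses at least $2^\ell-1$ bits for some graph.
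\end{theorem}

\begin{proof}
Let $\mathcal F$ be a nonempty set of maps $[\ell]\to[2]$. List its members as $f_1,\ldots,f_{2^\ell}$, with repetitions if needed. Form a tree system with a root $x$, leaves $u_1,\ldots,u_\ell$, and no links. Let $n_x:=2^\ell$, let $n_{u_j}:=2$, and let $R_{u_j}:=\{(a,f_a(j)):a\in[2^\ell]\}$. Note that $B_0$ depends on $\ell$, but not on $\mathcal F$.

Replace each edge $e$ of $H_0$ by a path with $w(e)$ edges, and take $T_0\cup E_{u_1}\cup\cdots\cup E_{u_\ell}$ as the terminal set. It has $3\ell+2$ vertices, which all lie on the outer face by Lemma~\ref{lem:planar}. Fix $f:[\ell]\to[2]$. By Lemma~\ref{lem:backbone}, the set $T_0\cup\{e_{u_j}(f(j)):j\in[\ell]\}$ has cost at most $B_0$ if and only if $f\in\mathcal F$. So the cost function determines $\mathcal F$.
\end{proof}

\section{Completeness for Grid Graphs of Small Pathwidth}\label{sec:grid}

\subsection{Proof Outline}\label{sec:outline}

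We now turn to Theorem~\ref{thm:grid}. A \emph{polynomial parameter transformation} is a polynomial-time many-one reduction in which the new parameter is bounded by a polynomial in the old one. The class \WK\ is closed under these transformations, and \WK-hardness is defined with respect to them. The only other fact we need about this class is the following.

\begin{lemma}[\cite{HKSWW}]\label{lem:WK}
Both of these problems are \WK-complete.
\begin{enumerate}[(a)]
\item \textsc{Set Cover}, parameterized by the size of the universe.
\item Deciding whether a graph $Q$ has a clique of size $\kappa$, parameterized by $\kappa\log|V(Q)|$.
\end{enumerate}
\end{lemma}

The graphs in the proof of Theorem~\ref{thm:main} have large pathwidth, because they contain $N\times N$ grids. But if the tree system is narrow, then every gadget has at most four rows or at most four columns. We can then sweep through the values of all the large variables at once. Since we no longer need a good bound on $B$, we can also scale the weights freely. This lets us reduce the degrees and fit the graph into the grid.

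\paragraph{Organization.}
In Section~\ref{sec:pw} we bound the degree and the pathwidth. In Section~\ref{sec:embed} we realize the weights as path lengths in the grid. In Section~\ref{sec:complete} we prove hardness and membership.

\subsection{Bounding the Degree and the Pathwidth}\label{sec:pw}

\begin{lemma}\label{lem:pw}
Let $(H,T,B)$ be built by Construction~\ref{con:H} from a narrow tree system. In polynomial time, we can build an equivalent weighted instance $(H',T',B')$ with $|T'|=|T|=k$, where $H'$ is planar, has maximum degree at most $3$, and has pathwidth $O(k)$. Its weights are positive integers, bounded by a polynomial in the size of the tree system.
\end{lemma}

\begin{proof}
Each vertex of $H$ with degree at least $4$ is a grid vertex of degree exactly $4$, or is in $T_0$. Replace each such vertex $v$ by a path with $\deg(v)$ vertices. Attach the old edges at $v$ to this path, one per vertex, following their cyclic order in the drawing of Lemma~\ref{lem:planar}. If $v\in T_0$, then we use the order of the indices, and we make one vertex of the path a terminal in place of $v$. The resulting graph $H'$ is planar and has maximum degree at most $3$.

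Let $\mu$ be the number of new edges. Give each new edge weight $1$, multiply each old weight by $\mu+1$, and let $B':=(\mu+1)B+\mu$. Adding new paths to a solution in $H$ gives a solution in $H'$. Conversely, contracting the new paths turns a solution in $H'$ into a connected subgraph of $H$ that contains $T$ and has weight at most $\lfloor B'/(\mu+1)\rfloor=B$.

It remains to bound the pathwidth. For each large variable $x$ and each $a\in[n_x]$, assign \emph{level} $a$ to the following vertices of $H'$:
\begin{itemize}
\item both ends of the edge with index $a$ in each cable of $x$;
\item the vertices arising from row $a$ of $\Gamma_y$, for each child $y$ of $x$;
\item the vertices arising from column $a$ of $\Gamma_x$, if $x$ is not the root.
\end{itemize}
No vertex gets two levels. Indeed, no gadget joins two large variables, and each vertex of $T_0$ at the end of a cable of a large variable has been replaced by a path. Each row or column named above has at most four grid vertices, so each level has $O(\nu)$ vertices. If two adjacent vertices both have levels, then these differ by at most $1$.

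Let $X$ be the set of vertices with no level. Each vertex of $X$ is a link terminal, or is an end of a cable edge of a small variable, or arises from a gadget joining two small variables. So $|X|=O(\nu)$. For each $a\ge1$, form a bag from $X$ and levels $a$ and $a+1$. These bags form a path decomposition of width $O(\nu)$, which is $O(k)$.
\end{proof}

\subsection{Embedding in the Grid}\label{sec:embed}

We use a standard result on orthogonal drawings~\cite{TT}. Given a planar graph with maximum degree at most $4$, we can draw it in polynomial time in a grid of polynomial size, so that the vertices are distinct lattice points and the edges are lattice paths that meet only at common ends.

\begin{lemma}\label{lem:embed}
Let $H'$ be a planar graph with maximum degree at most $3$ and positive integer edge weights, given in unary. In polynomial time, we can find a positive integer $K$ and an induced subgraph of the square grid that is formed from $H'$ by replacing each edge $e$ by a path with $Kw(e)$ edges.
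\end{lemma}

\begin{proof}
Take an orthogonal drawing of $H'$. Let $A$ be the greatest length of a path that represents an edge, let $w_{\max}$ be the greatest weight, and let $S:=16Aw_{\max}$. Scale the drawing by $S$. We will lengthen the path of each edge $e$ to exactly $SAw(e)$. The required increase is a nonnegative multiple of $S$, so it is even. It is at most $SAw_{\max}=S^2/16$.

Choose one unit segment of the original path of $e$. Up to a symmetry of the lattice, it now runs from $(0,0)$ to $(S,0)$. Consider the $S/4$ disjoint unit edges from $(i,0)$ to $(i+1,0)$, where $i\in\{S/4,S/4+2,\ldots,3S/4-2\}$. We may replace each of them by a detour that takes $h$ steps up, one step right, and $h$ steps down, for any $h$ with $0\le h\le S/8$. This adds $2h$ to the length. So together the detours can add any even number up to $S^2/16$.

The detours lie in the rectangle $[S/4,3S/4]\times[0,S/8]$. This rectangle meets the scaled drawing only in the chosen segment, and the rectangles of distinct segments are disjoint. So the paths still meet only at common ends.

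Finally, scale the drawing by $2$, and let $K:=2SA$. Now no point of the drawing has two odd coordinates. If two adjacent lattice points are both in the drawing, then one of them has exactly one odd coordinate, and the other has none. The former is the midpoint of a doubled edge, and the latter is an end of that edge. Thus they are adjacent in the drawing, and so the subgraph is induced.
\end{proof}

\subsection{Hardness and Membership}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
We begin with hardness. An instance of \textsc{Set Cover} consists of sets $S_1,\ldots,S_m\subseteq[u]$ and an integer $r$, and it asks whether at most $r$ of these sets cover $[u]$. We can assume that $1\le r\le u$ and $1\le m\le2^u$.

Create variables $y_1,\ldots,y_r$ with domain $[m]$. For each $i\in[u]$ and $j\in[r]$, create a variable $z_{ij}$ whose values are pairs of bits. If $j=1$, then the first bit must be $0$; and if $j=r$, then the second bit must be $1$. We impose two kinds of constraints.
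\begin{enumerate}[(1)]
\item If $j<r$, then the second bit of $z_{ij}$ equals the first bit of $z_{i,j+1}$.
\item If $z_{ij}=(0,1)$, then $i\in S_{y_j}$.
\end{enumerate}
For each $i$, the bits start at $0$ and end at $1$. So every satisfying assignment has some $z_{ij}=(0,1)$, and hence the sets $S_{y_j}$ cover $[u]$. Conversely, given a cover, we list it as $S_{y_1},\ldots,S_{y_r}$, with repetitions if needed. We let the bits for $i$ change from $0$ to $1$ at the first set that contains $i$.

This CSP is narrow, with $\kappa=O(u^2)$ and $\log N=O(u)$. Apply Lemma~\ref{lem:tree}, Construction~\ref{con:H}, and Lemmas~\ref{lem:pw} and~\ref{lem:embed}, and take $KB'$ as the budget. By Lemma~\ref{lem:equiv}, we get an equivalent instance of \PST, with $k=O(u^{10})$. Its graph is an induced subgraph of the grid. It is also a subdivision of $H'$, so it has maximum degree at most $3$. Subdividing increases the pathwidth by at most $2$: for each edge, we repeat a bag containing its ends, and we add two consecutive subdividing vertices to each copy. Thus the pathwidth is $O(k)$. Hardness now follows from Lemma~\ref{lem:WK}(a).

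For membership, fix an instance $(G,T,B)$. We can assume that $k\ge2$ and $0\le B<n$. If $n\ge2^k$, then the algorithm of Dreyfus and Wagner~\cite{DW} solves the instance in polynomial time. So we assume $\log_2n<k$.

We claim that the answer is \textsf{yes} if and only if there are vertices $v_1,\ldots,v_{2k}$, not necessarily distinct, and indices $\pi_i\in[i-1]$ for $2\le i\le2k$, such that
\[
T\subseteq\{v_1,\ldots,v_{2k}\}\qquad\text{and}\qquad\sum_{i=2}^{2k}\dist(v_i,v_{\pi_i})\le B.
\]
Given such a sequence, the union of the corresponding shortest paths is connected, contains $T$, and has at most $B$ edges. Conversely, a minimal solution has at most $2k-2$ vertices that are terminals or have degree at least $3$. Root the solution at a terminal, and list these vertices in depth-first order. Let $\pi_i$ point to the nearest listed proper ancestor of $v_i$. Then pad the list with copies of $v_1$, each pointing to $v_1$. This proves the claim.

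We now express this condition as a CSP. For $2\le i\le2k$, a variable $X_i$ ranges over tuples $(v_i,v'_i,\pi_i,b_i)$ with $v_i,v'_i\in V(G)$ and $\pi_i\in[i-1]$ and $b_i\in\{0,\ldots,B\}$. A variable $X_1$ ranges over pairs $(v_1,b_1)$ with $b_1=0$. For each terminal $t$, a variable $Y_t$ ranges over $[2k]$. We require that
\begin{itemize}
\item $b_i=b_{i-1}+\dist(v_i,v'_i)$, for each $i\ge2$;
\item $\pi_i=j$ implies $v'_i=v_j$, for all $j<i$;
\item $Y_t=i$ implies $v_i=t$, for all $t$ and $i$.
\end{itemize}
Each requirement involves only two variables. By the claim, this CSP is equivalent to $(G,T,B)$. It has $3k$ variables, each with at most $2kn^3$ values.

Finally, form a graph $Q$ with a vertex for each value of each variable. Join two vertices if they belong to different variables and violate no constraint. The CSP is satisfiable if and only if $Q$ has a clique of size $3k$. Since $3k\log|V(Q)|=O(k^2)$, Lemma~\ref{lem:WK}(b) shows that \PST\ is in \WK.
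\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BKM} G.~Borradaile, P.~N.~Klein, and C.~Mathieu. An $O(n\log n)$ approximation scheme for Steiner tree in planar graphs. \emph{ACM Trans. Algorithms}, 5(3), 2009.

\bibitem{CFKX} J.~Chen, H.~Fernau, I.~A.~Kanj, and G.~Xia. Parametric duality and kernelization: lower bounds and upper bounds on kernel size. \emph{SIAM J. Comput.}, 37(4), 2007.

\bibitem{book} M.~Cygan, F.~V.~Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DM} H.~Dell and D.~Marx. Kernelization of packing problems. In \emph{Proc. SODA}, 2012.

\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM}, 61(4), 2014.

\bibitem{DLS} M.~Dom, D.~Lokshtanov, and S.~Saurabh. Kernelization lower bounds through colors and IDs. \emph{ACM Trans. Algorithms}, 11(2), 2014.

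\bibitem{DW} S.~E.~Dreyfus and R.~A.~Wagner. The Steiner problem in graphs. \emph{Networks}, 1(3), 1971.

\bibitem{EMV} R.~E.~Erickson, C.~L.~Monma, and A.~F.~Veinott, Jr. Send-and-split method for minimum-concave-cost network flows. \emph{Math. Oper. Res.}, 12(4), 1987.

\bibitem{FHNN} T.~Fluschnik, D.~Hermelin, A.~Nichterlein, and R.~Niedermeier. Fractals for kernelization lower bounds. \emph{SIAM J. Discrete Math.}, 32(1), 2018. arXiv:1512.00333.

\bibitem{FS} L.~Fortnow and R.~Santhanam. Infeasibility of instance compression and succinct PCPs for NP. \emph{J. Comput. System Sci.}, 77(1), 2011.

\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson. The rectilinear Steiner tree problem is NP-complete. \emph{SIAM J. Appl. Math.}, 32(4), 1977.

\bibitem{GHP} G.~Goranci, M.~Henzinger, and P.~Peng. Improved guarantees for vertex sparsification in planar graphs. \emph{SIAM J. Discrete Math.}, 34(1), 2020. arXiv:1702.01136.

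\bibitem{HKSWW} D.~Hermelin, S.~Kratsch, K.~So{\l}tys, M.~Wahlstr\"om, and X.~Wu. A completeness theory for polynomial (Turing) kernelization. \emph{Algorithmica}, 71(3), 2015. See Theorem~3 of the preprint, arXiv:1110.0976.

\bibitem{KPZ} N.~Karpov, M.~Pilipczuk, and A.~Zych-Pawlewicz. An exponential lower bound for cut sparsifiers in planar graphs. \emph{Algorithmica}, 81, 2019. arXiv:1706.06086.

\bibitem{KNL} S.~Kisfaludi-Bak, J.~Nederlof, and E.~J.~van Leeuwen. Nearly ETH-tight algorithms for planar Steiner tree with terminals on few faces. \emph{ACM Trans. Algorithms}, 16(3), 2020. arXiv:1811.06871.

\bibitem{LPRS} D.~Lokshtanov, F.~Panolan, M.~S.~Ramanujan, and S.~Saurabh. Lossy kernelization. In \emph{Proc. STOC}, 2017.

\bibitem{MPP} D.~Marx, M.~Pilipczuk, and M.~Pilipczuk. On subexponential parameterized algorithms for Steiner tree and directed subset TSP on planar graphs. In \emph{Proc. FOCS}, 2018. arXiv:1707.02190v1.

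\bibitem{PPSL} M.~Pilipczuk, M.~Pilipczuk, P.~Sankowski, and E.~J.~van Leeuwen. Network sparsification for Steiner problems on planar and bounded-genus graphs. \emph{ACM Trans. Algorithms}, 14(4), 2018. arXiv:1306.6593.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41(1), 1986.

\bibitem{Suchy} O.~Such\'y. Extending the kernel for planar Steiner tree to the number of Steiner vertices. In \emph{Proc. IPEC}, LIPIcs 43, pages 151--162, 2015.

\bibitem{TT} R.~Tamassia and I.~G.~Tollis. Planar grid embedding in linear time. \emph{IEEE Trans. Circuits Syst.}, 36(9), 1989.

\bibitem{WZ} M.~W{\l}odarczyk and M.~Zehavi. Planar disjoint paths, treewidth, and kernels. In \emph{Proc. FOCS}, 2023. arXiv:2307.06792.

\end{thebibliography}
}

\end{document}
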